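\documentclass[11pt]{article}
\usepackage{times}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\FO}{\textup{FO}}
\newcommand{\qr}{\textup{qr}}
\newcommand{\FD}{\textup{FD}}
\newcommand{\tp}{\textup{tp}}
\newcommand{\Pow}{\textup{Pow}}
\newcommand{\ARITHM}{\textup{ARITHM}}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\pVC}{\ensuremath{p\textsc{-Vertex-Cover}}}
\newcommand{\pdHS}{\ensuremath{p\textsc{-}d\textsc{-Hitting-Set}}}
\newcommand{\colin}[2]{\text{``$h_{t,c}(#1)\in #2$''}}

\begin{document}

\title{Slicewise definability of vertex cover without kernelization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Flum, and Huang proved that, on graphs with built-in arithmetic, the
existence of a vertex cover of size $k$ is expressible by a first-order
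sentence of quantifier rank $16$, whatever the value of $k$. We give a short
proof whose only external ingredient is the Chinese remainder theorem, and
which lowers the rank to $7$. It uses no kernelization. Our sentence says that
under every coloring from a fixed family, some $k$ color classes cover all
edges.

The same argument defines the $d$-hitting set problem with quantifier rank $7$
for every $d$. We also give elementary proofs of the two hierarchy theorems
stated by Chen, Flum, and Huang.
\end{abstract}

\noindent\textbf{Keywords.} first-order logic, quantifier rank, vertex cover,
color-coding.

\section{Introduction}

The quantifier rank of a first-order sentence measures how deeply its
quantifiers are nested, and it bounds the exponent in the running time of the
obvious evaluation algorithm. One would therefore like to define a graph
property with as small a rank as possible. Consider the following problem,
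where a \emph{vertex cover} is a set of vertices meeting every edge.
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\pVC}\\
\textit{Input:} & A graph $\str G$.\\
\textit{Parameter:} & $k\in\mathbb N$.\\
\textit{Question:} & Is there a vertex cover of $\str G$ with $k$ elements?
\end{tabular}}
\end{center}
Naming the vertices of the cover one by one gives a sentence of rank $k+2$.
Chen, Flum, and Huang~\cite[Theorem~1.1]{CFH} showed that rank $16$ suffices
for all $k$ if the sentences may use built-in arithmetic. In their terminology,
\pVC\ is \emph{slicewise definable} in $\FO_{16}$. The purpose of this paper is
a simpler proof of their theorem, which also improves the constant.

\begin{theo}\label{thm:vc}
\pVC\ is slicewise definable in $\FO_7$.
\end{theo}

The proof in~\cite{CFH} formalizes Buss' kernelization. It defines and counts
the vertices of high degree, defines and counts the vertices of the kernel,
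orders the kernel, and compares it with a list of graphs. Each of these steps
uses color-coding~\cite{AYZ}, through a quoted lemma on hashing modulo primes
that goes back to~\cite{FKS}. Membership of \pVC\ in the corresponding circuit
class para-$\textup{AC}^0$ had been shown by Bannach, Stockhusen, and
Tantau~\cite{BST15}. Later work gave constant-depth kernelizations for hitting
set~\cite{BT18,BST20} and syntactic criteria for the use of color-coding in
formulas~\cite{BT19}. To our knowledge, all earlier proofs that \pVC\ has
bounded quantifier rank construct a kernel.

We color the graph only once, and we quantify over the coloring
\emph{universally}. If $k$ vertices cover all edges, then so do their color
classes, under any coloring. If no $k$ vertices do, then a subgraph of size
bounded in terms of $k$ is already responsible. Under a coloring that is
injective on this subgraph, no $k$ color classes cover the edges. The sentence
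never has to find the subgraph, which occurs only in the correctness proof.

The ingredients have precedents. Small obstructions for hitting sets are
classical, with the optimal bound due to Bollob\'as~\cite{Bol}. Bishnu, Ghosh,
Kolay, Mishra, and Saurabh~\cite{BGKMS} combine them with random colorings in a
query algorithm for hitting set, and Lemma~\ref{lem:crit} below is a
deterministic form of that idea. Our colorings use the moduli of G\"odel's
$\beta$-function~\cite{God}. An elementary hashing technique for first-order
logic was given earlier by Durand, Lautemann, and More~\cite{DLM}. What we add
is the observation that the coloring criterion can be written down directly as
a sentence of bounded rank, together with a family of colorings that is quick
to define and to verify.

The argument does not care whether edges have two elements or $d$. It gives
rank $7$ for the $d$-hitting set problem, where~\cite{CFH} has $O(d^2)$. That
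the dependence on $d$ can be removed, contrary to a conjecture in~\cite{CFH},
was first shown by Bannach and Tantau~\cite{BT18} using pseudo-sunflowers.

The second theorem in the introduction of~\cite{CFH} is independent of the
first and is derived there from H{\aa}stad's lower bound for Sipser
functions~\cite{Has}. We point out that, as stated, it needs no circuit lower
bound.

\begin{theo}[{\cite[Theorem~1.2]{CFH}}]\label{thm:hier}
For each $q\in\mathbb N$, some parameterized problem is slicewise definable in
$\FO_{q+1}$ and is not slicewise definable in $\FO_q$.
\end{theo}

\paragraph{Organization of the paper.}
Section~\ref{sec:vc} contains the entire proof of Theorem~\ref{thm:vc}.
Sections~\ref{sec:hs} and~\ref{sec:fagin} apply its lemmas to hitting sets and
to Fagin-defined problems. Section~\ref{sec:hier} treats the hierarchy, and
Section~\ref{sec:concl} lists some questions.

\paragraph{Some logic preliminaries.}
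We work in the framework of~\cite{CFH}. Let $[n]:=\{0,\dots,n-1\}$, and let
$\tau$ be a finite relational vocabulary containing a binary symbol $<$ and
ternary symbols $+$ and $\times$. Up to isomorphism, the structures in
$\ARITHM[\tau]$ are those with a universe $[n]$, $n\ge1$, on which these
symbols denote the usual order and the graphs of addition and multiplication.
We write their atoms as $z=x+y$ and $z=x\times y$. The expansion
$\str A_{C(m)}$ of such a structure interprets the constants
$C(m):=\{\overline 0,\dots,\overline{m-1}\}$ by
$\overline j\mapsto\min\{j,n-1\}$. In particular, for $2\le j\le m$ the
quantifier-free sentence $\overline{j-2}\ne\overline{j-1}$ says that $n\ge j$.

We write $\qr(\varphi)$ for the quantifier rank of $\varphi$, and $\FO_q$ for
the sentences of rank at most $q$. A parameterized problem
$Q\subseteq\ARITHM[\tau]\times\mathbb N$ is \emph{slicewise definable in
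$\FO_q$} if from $k$ one can compute a number $m_k$ and a sentence
$\varphi_k\in\FO_q[\tau\cup C(m_k)]$ such that for all
$\str A\in\ARITHM[\tau]$,
\[
(\str A,k)\in Q\iff\str A_{C(m_k)}\models\varphi_k .
\]

We use the Chinese remainder theorem in this form: if $z_1,\dots,z_j$ are
pairwise coprime positive integers and $x_1,\dots,x_j$ are integers, then there
is a $c$ with $0\le c<z_1\cdots z_j$ and $c\equiv x_i\pmod{z_i}$ for all $i$.

\section{The vertex cover problem}\label{sec:vc}

A set \emph{hits} a family $F$ of sets, or is a \emph{hitting set} of $F$, if it
intersects every member of $F$. Thus the vertex covers of a graph are the sets
of vertices that hit its edges. We begin with the usual search tree argument.

\begin{lem}\label{lem:small}
Let $d\ge2$ and let $F$ be a family of sets of size at most $d$. If every
hitting set of $F$ has at least $k$ elements, then the same holds for some
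subfamily $F'\subseteq F$ with $|F'|<d^k$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$ take $F':=\emptyset$. For $k>0$ the family
$F$ is nonempty, so pick $e\in F$. For $v\in e$ let
$F_v:=\{f\in F\mid v\notin f\}$. Adding $v$ to a hitting set of $F_v$ gives a
hitting set of $F$, so every hitting set of $F_v$ has at least $k-1$ elements.
Let $F_v'\subseteq F_v$ be given by the induction hypothesis, and set
\[
F':=\{e\}\cup\bigcup_{v\in e}F_v' .
\]
Then $|F'|\le1+d(d^{k-1}-1)<d^k$. A hitting set $H$ of $F'$ contains some
$v\in e$, and $H\setminus\{v\}$ still hits $F_v'$. Hence $|H|\ge k$.
\end{proof}

A family of \emph{colorings} $h:A\to\Gamma$ is \emph{$s$-perfect} if for every
$Y\subseteq A$ with $|Y|\le s$, one of the colorings is injective on $Y$.

\begin{lem}\label{lem:crit}
Let $d\ge2$, let $F$ be a family of subsets of $A$ of size at most $d$, and let
$\str H$ be a $d^{k+2}$-perfect family of colorings $A\to\Gamma$. The following
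are equivalent.
\begin{enumerate}
\item[(a)] $F$ has a hitting set of size at most $k$.
\item[(b)] For every $h\in\str H$ there is an $S\subseteq\Gamma$ with
  $|S|\le k$ such that $h^{-1}(S)$ hits $F$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H\subseteq A$ witnesses (a), then $S:=h(H)$ witnesses (b). If (a) fails,
Lemma~\ref{lem:small} gives $F'\subseteq F$ with $|F'|<d^{k+1}$ and with no
hitting set of size at most $k$. The set $Y:=\bigcup F'$ has at most $d^{k+2}$
elements, so some $h\in\str H$ is injective on it. Whenever $h^{-1}(S)$ hits
$F$, the set $Y\cap h^{-1}(S)$ hits $F'$, and therefore
$|S|\ge|Y\cap h^{-1}(S)|>k$. So (b) fails.
\end{proof}

It remains to define a perfect family. Given two parameters $t$ and $c$, the
color of $x$ will essentially record which of the numbers $1+t,1+2t,\dots$
divide $x-c$.

\begin{lem}\label{lem:color}
From $s\ge1$ one can compute a number $m\ge s$ and a finite set $\Theta$ of
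formulas $\theta(t,c,x)$ of vocabulary $\{<,+,\times\}\cup C(m)$ and of rank at
most $3$ such that, for every $n\ge1$, the colorings
\[
h_{t,c}(x):=\{\theta\in\Theta\mid[n]\models\theta(t,c,x)\}
\qquad(t,c\in[n])
\]
form an $s$-perfect family on $[n]$.
\end{lem}

\begin{proof}
Let $\ell:=s^3$ and $m:=(3\cdot\ell!)^{2s}$. The set $\Theta$ consists of the
formulas $x=\overline j$ for $j<m$ and, for $1\le i\le\ell$, the formulas
\[
\theta_i:=\exists z\Big(\exists w\big(w=\overline i\times t\wedge
z=w+\overline1\big)\wedge
\exists v\big((c=x+v\vee x=c+v)\wedge\exists u\ v=u\times z\big)\Big).
\]
If $t\ge1$ and $1+it<n$, then $\theta_i$ says that $1+it$ divides $x-c$.

Let $Y\subseteq[n]$ with $|Y|\le s$. If $n\le m$, the formulas $x=\overline j$
make every $h_{t,c}$ injective. So assume that
$\rho:=n^{1/(2s)}>3\cdot\ell!$. Choose a multiple $t$ of $\ell!$ with
$\rho\le t\le2\rho$, and let $z_i:=1+it$ for $1\le i\le\ell$. Then
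\[
\rho<z_i<3\ell\rho<\rho^2\le n .
\]
The $z_i$ are pairwise coprime. Indeed, a prime dividing $z_i$ and $z_j$, where
$i<j$, divides $(j-i)t$. As $j-i$ divides $t$, the prime divides $t$, and hence
it divides $z_i-it=1$.

Call $i$ \emph{bad} if $z_i$ divides the difference of two distinct elements of
$Y$. Such a difference is smaller than $n=\rho^{2s}$ in absolute value, so it is
divisible by fewer than $2s$ of the $z_i$. Thus at most
$2s\binom s2=s^3-s^2$ indices are bad, and we can assign to the elements
$x\in Y$ pairwise distinct indices $i(x)$ that are not bad. The Chinese
remainder theorem gives a $c$ with
\[
0\le c<\prod_{x\in Y}z_{i(x)}\le\rho^{2s}=n
\qquad\text{and}\qquad
c\equiv x\pmod{z_{i(x)}}\quad\text{for all }x\in Y .
\]
For distinct $x,y\in Y$, the number $z_{i(x)}$ divides $x-c$ but not $x-y$, so
it does not divide $y-c$. Hence $\theta_{i(x)}$ belongs to $h_{t,c}(x)$ and not
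to $h_{t,c}(y)$.
\end{proof}

The set of colors is $\Gamma:=\Pow(\Theta)$, the power set of $\Theta$. It
depends on $s$ but not on $n$. For $S\subseteq\Gamma$, the formula
\[
\colin xS\ :=\ \bigvee_{a\in S}\Big(\bigwedge_{\theta\in a}\theta(t,c,x)\wedge
\bigwedge_{\theta\in\Theta\setminus a}\neg\theta(t,c,x)\Big)
\]
defines $h_{t,c}^{-1}(S)$ and has rank at most $3$. As usual, an empty
disjunction is false and an empty conjunction is true.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Given $k$, apply Lemma~\ref{lem:color} with $s:=2^{k+2}$. By
Lemma~\ref{lem:crit} with $d=2$, a graph has a vertex cover of size at most $k$
if and only if it satisfies
\[
\forall t\,\forall c\bigvee_{S\subseteq\Gamma,\ |S|\le k}\forall x\,\forall y\,
\big(Exy\to\colin xS\vee\colin yS\big).
\]
This sentence is computable from $k$ and has rank at most $4+3=7$. To obtain a
cover of size exactly $k$, add the quantifier-free conjunct $n\ge k$ if
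$k\ge2$. To exclude structures that are not graphs, add the conjunct of rank
$2$ saying that $E$ is symmetric and irreflexive.
\end{proof}

\section{The hitting set problems}\label{sec:hs}

The problem \pdHS\ asks whether a hypergraph $(V,E)$ whose hyperedges have at
most $d$ elements has a hitting set $H\subseteq V$ of size $k$. As
in~\cite{CFH}, the hypergraph is a structure with universe $V\cup E$, a unary
relation $E_0$ for the hyperedges, and a membership relation $\varepsilon$. The
following strengthens~\cite[Theorem~3.1]{CFH}.

\begin{theo}\label{thm:hs}
For every $d\ge1$, the problem \pdHS\ is slicewise definable in $\FO_7$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{lem:color} with $s:=(d+1)^{k+2}$. By Lemma~\ref{lem:crit},
used with the size bound $d+1\ge2$, there is a hitting set of size at most $k$
if and only if
\[
\forall t\,\forall c\bigvee_{S\subseteq\Gamma,\ |S|\le k}\forall e\,
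\Big(E_0e\to\exists x\big(x\mathrel\varepsilon e\wedge\colin xS\big)\Big).
\]
This sentence has rank at most $7$. For the side conditions, note that for
$j\le s$ and quantifier-free $\psi$ the formula
\[
\exists t\,\exists c\bigvee_{S\subseteq\Gamma,\ |S|=j}\ \bigwedge_{a\in S}
\exists x\big(\psi\wedge\colin x{\{a\}}\big)
\]
has rank at most $6$ and says that at least $j$ elements $x$ satisfy $\psi$. So
rank $6$ suffices to say that $|V|\ge k$, and rank $7$ to say that no hyperedge
has $d+1$ elements. Finally, rank $3$ suffices to say that the structure
encodes a hypergraph: $\varepsilon$ relates only vertices to hyperedges,
hyperedges are nonempty, and distinct hyperedges differ in some member.
\end{proof}

\section{Fagin definability}\label{sec:fagin}

Let $\varphi(X)$ be a first-order formula whose only free variable is an
$r$-ary relation variable $X$. The problem $\FD_{\varphi(X)}$ asks, given
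$\str A$ and the parameter $k$, whether $\str A\models\varphi(R)$ for some
$R\subseteq A^r$ with $|R|=k$. We obtain~\cite[Theorem~4.1]{CFH} with an
explicit rank.

\begin{theo}\label{thm:fagin}
If no occurrence of $X$ in $\varphi(X)$ lies in the scope of a negation or of an
existential quantifier, then $\FD_{\varphi(X)}$ is slicewise definable in
$\FO_{\qr(\varphi)+5}$.
\end{theo}

\begin{proof}
The formula is built from $X$-free formulas and atoms $X\bar y$ by $\wedge$,
$\vee$, and $\forall$. Fix $\str A$. To each formula $\psi$ in this
construction and each assignment we attach a family $F$ of subsets of $A^r$
such that $\psi(R)$ holds exactly if $R$ hits $F$.
\begin{itemize}
\item For an $X$-free formula take $\emptyset$ if it is true and
  $\{\emptyset\}$ if it is false.
\item For $X\bar y$ take $\{\{\bar a\}\}$, where $\bar a$ is the value of
  $\bar y$.
\item For $\wedge$ and $\forall$ take the union of the families involved.
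\item For $\vee$ take $\{e_1\cup e_2\mid e_1\in F_1,\ e_2\in F_2\}$, where
  $F_1$ and $F_2$ belong to the two disjuncts.
\end{itemize}
The members of $F$ have at most as many elements as there are occurrences of
$X$ in $\psi$. Let $d\ge2$ bound this number for $\varphi$.

Apply Lemma~\ref{lem:color} with $s:=r\cdot d^{k+2}$. Coloring tuples
coordinatewise gives a $d^{k+2}$-perfect family of colorings $A^r\to\Gamma^r$.
For $S\subseteq\Gamma^r$, obtain $\varphi_S$ from $\varphi$ by replacing each
atom $Xy_1\dots y_r$ by
$\bigvee_{\bar a\in S}\bigwedge_{i=1}^r\colin{y_i}{\{a_i\}}$, where $t$ and $c$
are new variables. By Lemma~\ref{lem:crit}, the sentence
$\forall t\,\forall c\bigvee_{|S|\le k}\varphi_S$ says that some $R$ with
$|R|\le k$ satisfies $\varphi$. Its rank is at most $\qr(\varphi)+5$. Supersets
of hitting sets are hitting sets, so it remains only to add the quantifier-free
condition $n\ge\lceil k^{1/r}\rceil$.
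\end{proof}

\section{The quantifier rank hierarchy}\label{sec:hier}

This section does not use the previous ones. In Theorem~\ref{thm:hier} the
vocabulary may depend on $q$, and this allows a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Let $\tau:=\{R,<,+,\times\}$ with $R$ of arity $q+1$. The problem
$\{(\str A,k)\mid R^{\str A}\ne\emptyset\}$ is slicewise definable in
$\FO_{q+1}$. Let $\psi\in\FO_q[\tau\cup C(m)]$, and consider the two structures
on $[m+q+1]$ in which $R$ is $\emptyset$ and $\{(m,m+1,\dots,m+q)\}$,
respectively. Every $R$-atom of $\psi$ lies in the scope of at most $q$
quantifiers, so it contains a constant or a repeated variable. It is therefore
false in both structures under every assignment. The two structures agree on
all other atoms, so $\psi$ does not distinguish them.
\end{proof}

Chen, Flum, and Huang also state a hierarchy theorem for a single vocabulary
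and sentences without constants. It follows by counting types. Both the tower
bound and the trees used below are standard; see, for example,~\cite{PSV}.

\begin{theo}[{\cite[Theorem~6.1]{CFH}}]\label{thm:fixed}
There is a vocabulary $\tau$ such that, for every $q\in\mathbb N$, some sentence
of $\FO_{q+1}[\tau]$ is equivalent on $\ARITHM[\tau]$ to no sentence of
$\FO_q[\tau]$.
\end{theo}

\begin{proof}
Let $\tau:=\{U,E,T,<,+,\times\}$, where $U$, $E$, and $T$ have arities $1$, $2$,
and $3$. For $q=0$ take $\exists x\,Ux$. Now let $q\ge1$.

The set $\textit{At}$ of atomic formulas in $x_1,\dots,x_q$ has at most $7q^3$
elements. For a $q$-tuple $\bar a$ in a structure $\str A$, let
$\tp_0(\bar a)\subseteq\textit{At}$ be the set of atoms it satisfies. For a
$(q-j)$-tuple $\bar a$ with $1\le j\le q$, let
$\tp_j(\bar a):=\{\tp_{j-1}(\bar ab)\mid b\in A\}$. By induction on $j$, the
type $\tp_j(\bar a)$ determines which formulas of rank at most $j$ hold of
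$\bar a$. Hence the $\FO_q[\tau]$-theory of $\str A$ is determined by an element
of the iterated power set $\Pow^{q+1}(\textit{At})$.

Let $W_{q+1}:=\Pow(\{1,\dots,q+1\}^2)$ and $W_i:=\Pow(W_{i+1})$ for
$i=q,\dots,0$. Since $|W_{q+1}|\ge16^q>7q^3$, we have
$|W_0|>|\Pow^{q+1}(\textit{At})|$. For $w\in W_0$ we define a tree $\str A_w$.
Its nodes are the sequences $(w_0,\dots,w_i)$ with $i\le q+1$ and
$w=w_0\ni w_1\ni\dots\ni w_i$. The relation $U$ consists of the nodes with
$i=1$, and $E$ joins each node to its extensions by one entry. For each node
$u_{q+1}=(w_0,\dots,w_{q+1})$, with prefixes $u_i=(w_0,\dots,w_i)$, the relation
$T$ contains the triples $(u_i,u_j,u_{q+1})$ with $(i,j)\in w_{q+1}$. Order the
nodes arbitrarily and add the corresponding arithmetic.

For $v\in W_i$ define $\delta^i_v(x_1,\dots,x_i)$ by
\[
\delta^{q+1}_v:=\bigwedge_{1\le j,j'\le q+1}\pm\,Tx_jx_{j'}x_{q+1},
\qquad
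\delta^i_v:=\bigwedge_{v'\in W_{i+1}}\pm\,\exists x_{i+1}
\big(Ex_ix_{i+1}\wedge\delta^{i+1}_{v'}\big)\quad(i\le q).
\]
Here a conjunct is negated exactly if its index, $(j,j')$ or $v'$, is not in
$v$, and $Ex_0x_1$ is to be read as $Ux_1$. By downward induction on $i$, the
prefixes $u_1,\dots,u_i$ of a node $(w_0,\dots,w_i)$ satisfy $\delta^i_v$ if and
only if $v=w_i$. So the sentence $\delta^0_w$, which has rank $q+1$, holds in
$\str A_{w'}$ exactly if $w'=w$. By the pigeonhole principle there are
$w\ne w'$ such that $\str A_w$ and $\str A_{w'}$ have the same
$\FO_q[\tau]$-theory. For this $w$, no sentence of rank at most $q$ is
equivalent to $\delta^0_w$.
\end{proof}

The circuit argument of~\cite{CFH} yields more than either statement, namely a
separation for a single vocabulary that persists when constants are allowed.
The two proofs above do not give this combination.

\section{Conclusions}\label{sec:concl}

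Bounded quantifier rank for vertex cover follows from two facts: negative
instances have small obstructions, and a perfect family of colorings is
definable with rank $3$. Our proof gives no kernel, and we have made no attempt
to keep the sentences short. The least rank in which \pVC\ is slicewise
definable is at most $7$, but we do not know its value. In particular, we do
not answer the question of~\cite{CFH} whether rank $2$ can be ruled out. It
would also be interesting to know whether $d$-hitting set needs a larger rank
than vertex cover for some $d$.

\begin{thebibliography}{99}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{BST20}
M.~Bannach, M.~Skambath, and T.~Tantau.
Kernelizing the hitting set problem in linear sequential and constant parallel
time.
In \emph{SWAT 2020}, LIPIcs 162, pages 9:1--9:16, 2020.

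\bibitem{BST15}
M.~Bannach, C.~Stockhusen, and T.~Tantau.
Fast parallel fixed-parameter algorithms via color coding.
In \emph{IPEC 2015}. arXiv:1509.06984.

\bibitem{BT18}
M.~Bannach and T.~Tantau.
Computing hitting set kernels by $\textup{AC}^0$-circuits.
In \emph{STACS 2018}. arXiv:1801.00716.

\bibitem{BT19}
M.~Bannach and T.~Tantau.
On the descriptive complexity of color coding.
In \emph{STACS 2019}. arXiv:1901.03364.

\bibitem{BGKMS}
A.~Bishnu, A.~Ghosh, S.~Kolay, G.~Mishra, and S.~Saurabh.
Almost optimal query algorithm for hitting set using a subset query.
arXiv:1807.06272. Preliminary version in \emph{ISAAC 2018}.

\bibitem{Bol}
B.~Bollob\'as.
On generalized graphs.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 16:447--452, 1965.

\bibitem{CFH}
Y.~Chen, J.~Flum, and X.~Huang.
Slicewise definability in first-order logic with bounded quantifier rank.
In \emph{CSL 2017}. Theorem numbers refer to arXiv:1704.03167, April 2017.

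\bibitem{DLM}
A.~Durand, C.~Lautemann, and M.~More.
Counting results in weak formalisms.
\emph{Dagstuhl Seminar Proceedings} 06451, 2007.

\bibitem{FKS}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{God}
K.~G\"odel.
\"Uber formal unentscheidbare S\"atze der Principia Mathematica und verwandter
Systeme~I.
\emph{Monatshefte f\"ur Mathematik und Physik}, 38:173--198, 1931.

\bibitem{Has}
J.~H{\aa}stad.
Almost optimal lower bounds for small depth circuits.
In \emph{Randomness and Computation}, pages 143--170. JAI Press, 1989.

\bibitem{PSV}
O.~Pikhurko, J.~Spencer, and O.~Verbitsky.
Succinct definitions in the first order theory of graphs.
\emph{Annals of Pure and Applied Logic}, 139:74--109, 2006.

\end{thebibliography}

\end{document}
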